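\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}

\newcommand{\algo}{\mathcal{A}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\AB}{\mathrm{AB}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Welfare of Boston assignment algorithms at all ranks and all market sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Serial Dictatorship and the naive and adaptive Boston algorithms for $n$ agents with independent uniform preferences over $n$ items. We find the expected number of agents who do worse than their $k$th choice, to within a factor $1+o(1)$, uniformly for $k<n$. This gives the asymptotic welfare loss for every scoring rule. The expected average rank under Naive Boston is $H_n-1.3437\ldots+o(1)$, where only the leading term $\log n$ was known. For every $n$ and every convex scoring rule, Naive Boston is the best and Serial Dictatorship the worst of a large class of algorithms that includes Adaptive Boston. For $k$-approval this ranking fails. Serial Dictatorship overtakes Naive Boston at $k\sim\sqrt{(3/4)n\log n}$, and it beats Adaptive Boston for infinitely many fixed $k$, answering a question of Pritchard and Wilson in the negative. For order bias, the ranking holds for all scoring rules once $n$ is large.
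\end{abstract}

\maketitle

\section{Introduction}

In the housing allocation problem \cite{HZ}, $n$ indivisible items are shared among $n$ agents, one each, on the basis of the agents' rankings. It is the simplest model of school choice, and a natural setting in which to ask how much the choice of algorithm matters. We compare Serial Dictatorship (SD), Naive Boston (NB) and Adaptive Boston (AB). Preferences are sincere, independent and uniformly distributed (Impartial Culture).

\subsection{Our contribution}

Pritchard and Wilson \cite{PW} found the limiting probability of each \emph{fixed} rank under these algorithms. Their welfare theorem \cite[Theorem 6.2]{PW} does not see ranks that grow with $n$, and for Borda utilities it gives all three algorithms the same value. Their computations suggested the ranking NB, AB, SD, and they left open whether AB beats SD in $k$-approval welfare for every $k$. Ortega \cite{Or} recently proved that both Boston algorithms have expected average rank $(1+o(1))\log n$, as SD does. We know of no sharper result. We prove the following.

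\begin{enumerate}[(i)]
\item The expected welfare loss is determined to within a factor $1+o(1)$, uniformly over all scoring rules (Theorem~\ref{thm:welfare}).
\item The ranking NB, AB, SD holds for \emph{every} $n$ and every convex scoring rule. Indeed NB is the best and SD the worst of all algorithms in which agents go down their lists and take the first free item they meet (Theorem~\ref{thm:exact}).
\item With $H_n$ the $n$th harmonic number, the expected average rank is $H_n-\kappa+o(1)$ for NB, where $\kappa=\sum_{j\ge1}2/(j^3+j)=1.3437\ldots$. For AB it is $H_n-\Psi(\log n)+o(1)$, with $\Psi$ periodic and $1<\Psi<\kappa$ (Theorem~\ref{thm:borda}).
\item In limiting $k$-approval welfare, AB is the worst of the three for infinitely many $k$ and the best for infinitely many $k$. Also, SD overtakes NB at $k\sim\sqrt{(3/4)n\log n}$ (Theorem~\ref{thm:approval}).
\item For large $n$, the ranking NB, AB, SD holds for order bias under every scoring rule. We also find the rate at which the Borda order bias of each Boston algorithm vanishes (Theorems~\ref{thm:bias} and~\ref{thm:bordabias}).
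\end{enumerate}

Sections~\ref{s:NB}, \ref{s:AB} and~\ref{s:SD} treat the algorithms in turn, beginning with the whole population and passing to single agents. The main technical results are Theorems~\ref{thm:NB}, \ref{thm:NBind}, \ref{thm:AB} and~\ref{thm:ABind}. They are applied to welfare in Section~\ref{s:welfare} and to order bias in Section~\ref{s:bias}. Section~\ref{s:end} discusses related work and what remains open.

\section{Preliminaries}

\subsection{The mechanisms}

The agents are listed in a fixed order $\rho$, and an item is \emph{free} until it is assigned. Under SD the agents go in the order $\rho$, each taking his favourite free item. The Boston algorithms work in rounds. Every unmatched agent makes one bid per round, and a free item that receives bids goes to the bidder earliest in $\rho$. Under NB the bid in round $r$ is for the agent's $r$th choice, free or not. Under AB \cite{MS} it is for his favourite among the items free at the start of the round.

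Let $R_a$ be the rank of the item obtained by agent $a$. For an algorithm $\algo$ and $0\le k<n$, put
\[
T(k)=T_n^{\algo}(k)=\sum_a P(R_a>k),\qquad s_k=1-\frac kn .
\]
We write $q=e^{-1}$ and $(x)_p=x(x-1)\cdots(x-p+1)$. The positive constants $c,C$, and those implied by $O$ and $\asymp$, are absolute unless a dependence is shown. To prove a limit uniformly in $k$ it suffices to treat sequences $k=k(n)$ for which $k/n$ converges and $k$ is either constant or tends to infinity.

Define $\omega_1=1$, $\omega_{r+1}=\omega_re^{-\omega_r}$, and for $\theta\in[0,1]$ define $z_1(\theta)=\theta$, $z_{r+1}=z_r-\omega_r(1-e^{-z_r})$. Then $0\le z_r(\theta)\le z_r(1)=\omega_r$ and
\[
z'_{k+1}(\theta)=\prod_{r=1}^k\bigl(1-\omega_re^{-z_r(\theta)}\bigr).
\]
Let $a_n(\theta)$ be the agent in position $\max(1,\lfloor n\theta\rfloor)$. We use the following known results.

\begin{theorem}[{\cite[Lemma 3.2, Theorems 3.3, 3.7, 4.13, 7.3]{PW}}]\label{thm:PW}
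\leavevmode
\begin{enumerate}[(i)]
\item $1/(r+\log r)<\omega_r<1/r$ for $r\ge3$.
\item Under NB, for fixed $k$ and $\theta$, $T(k)/n\to\omega_{k+1}$ and $P(R_{a_n(\theta)}>k)\to z'_{k+1}(\theta)$.
\item Under AB, the probability that the last agent is matched in round $r$ to his $i$th choice tends to $q(1-q)^{r-1}u_{ri}$. Here $u_{ri}$ is the probability that $i$ is the sum of independent geometric variables on $\{1,2,\ldots\}$ with success probabilities $1,q,\ldots,q^{r-1}$.
\item Under all three algorithms, $P(R_a>k)$ is nondecreasing in the position of $a$.
\end{enumerate}
\end{theorem}

\subsection{Sequential algorithms and their stochastic processes}

\begin{defn}
A \emph{sequential algorithm} repeatedly calls an unmatched agent, chosen by any rule based on what has been revealed so far. The agent inspects the best item that he has not yet inspected, and takes it if it is free. His \emph{pool} is the set of items that he has not yet inspected.
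\end{defn}

All three algorithms are sequential. SD calls one agent until he succeeds. NB calls the unmatched agents cyclically. AB also goes round cyclically, but keeps calling each agent until he meets an item that was free at the start of the round.

An agent's rank is the number of calls he receives. When $m$ agents are unmatched there are $m$ free items, and these lie in the pool of every unmatched agent. So a call on an agent with pool size $x$ succeeds with conditional probability $m/x$.

\begin{lemma}\label{lem:basic}
For every sequential algorithm:
\begin{enumerate}[(i)]
\item $\sum_{k=0}^{n-1}T(k)/(n-k)=H_n$.
\item $P(R_a>k)/s_k$ is nonincreasing in $k$, for each agent $a$.
\item Given that an agent is at some stage the only one unmatched, his rank exceeds $k$ with probability at least $s_k$. In particular $T(k)\ge s_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A call at pool size $x$ lowers $H_m$ by $(m/x)(1/m)=1/x$ in expectation. The expected number of calls at pool size $n-k$ is $T(k)$, which gives (i). Such a call succeeds with probability at least $1/(n-k)$, which gives (ii). A lone agent with pool size $x$ obtains a rank uniform on $\{n-x+1,\ldots,n\}$, which gives (iii).
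\end{proof}

\begin{lemma}\label{lem:jensen}
Let $p\ge1$ and $\epsilon>0$. If a nonnegative process satisfies $Z_0\le\epsilon^{-p}$ and $E[Z_{r+1}\mid Z_r]\le Z_r(1+\epsilon Z_r^{1/p})^{-p}$, then $EZ_r\le(\epsilon(r+1))^{-p}$.
\end{lemma}

\begin{proof}
The map $z\mapsto z(1+\epsilon z^{1/p})^{-p}$ is increasing and concave, and it sends $(\epsilon(r+1))^{-p}$ to $(\epsilon(r+2))^{-p}$. Apply Jensen's inequality and induction.
\end{proof}

\section{Naive Boston}\label{s:NB}

\subsection{Groups of agents}

The answer is expressed through the functions
\[
\Theta_p(s)=\sum_{j\ge1}2j^{2p-1}s^{j^2}\quad(p=1,2,3),\qquad \phi(t)=\frac{t}{1-t}\,\Theta_1(1-t).
\]

\begin{lemma}\label{lem:theta}
On $(0,1)$ we have $\Theta_p(s)\asymp s(1-s)^{-p}$, and $(1-s)^2\Theta_2(s)\to1$ as $s\to1$. The function $\phi$ extends to a Lipschitz function on $[0,1]$ with $\phi(0)=1$. The ratio $(\phi(t)-1)/t$ is positive on $(0,1]$ and tends to $1/3$ as $t\to0$.
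\end{lemma}

\begin{proof}
We have $\Theta_p(s)\sim2s$ as $s\to0$, and comparison with an integral gives $\Theta_p(e^{-\tau})\sim(p-1)!\,\tau^{-p}$ as $\tau\to0$. This proves the claims about $\Theta_p$.

For $0\le l\le2j$, the coefficient of $s^{j^2+l}$ in $\bigl(\Theta_1(s)-\frac{s}{1-s}\bigr)/(1-s)$ is $j-l$. These coefficients sum to zero for each $j$. Dividing once more by $1-s$ therefore gives
\[
\phi(t)=1+t^3\sum_{i\ge1}P_i(1-t)^{i-1},\qquad P_{j^2+l}=\tfrac12(l+1)(2j-l).
\]
The remaining claims follow from $P_1=1$, $0\le P_i\le2i$ and $\sum_{i\le I}P_i\sim I^2/6$.
\end{proof}

\begin{theorem}[Number of agents remaining]\label{thm:NB}
Uniformly for $1\le k<n$,
\[
T_n^{\NB}(k)=\Theta_1(s_k)-\frac{\log k}{2n}\,\Theta_2(s_k)+O\Bigl(\frac{n-k}{k^2}\Bigr).
\]
\end{theorem}

Let $X_r$ be the number of agents unmatched after $r$ rounds, and $x_r=n-r$ their common pool size. Thus $X_r\le x_r$ and $T(k)=EX_k$. For later use we allow the process to start with any number $X_0=m\le n$ of agents and free items, all pools having size $n$.

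\begin{lemma}\label{lem:NBmom}
$E(X_r)_p\le C\bigl(n/(r+1)\bigr)^ps_r^{p^2}$ for $p=1,2,3$ and $0\le r<n$.
\end{lemma}

\begin{proof}
In the next round, $p$ given free items all stay free with probability $(1-p/x_r)^{X_r}\le(1-1/x_r)^{pX_r}$. This is at most $(1+X_r/n)^{-p}$, so Lemma~\ref{lem:jensen} with $Z_r=(X_r)_p$ gives $E(X_r)_p\le(n/(r+1))^p$. That suffices for $r\le n/2$. Since $(X_r)_p=0$ unless $X_r\ge p$, we also have $E(X_{r+1})_p\le(s_{r+1}/s_r)^{p^2}E(X_r)_p$. Iterate this from $\lfloor n/2\rfloor$.
\end{proof}

We follow the process through the test functions
\[
e_j(m)=\prod_{i=1}^j\frac{m-i+1}{m+i}\qquad(j\ge1),
\]
which vanish for $0\le m<j$. Write $\lambda=j^2$. For $m\ge1$, direct calculation gives
\begin{equation}\label{eq:eigen}
m^2\bigl(e_j(m)-e_j(m-1)\bigr)=\lambda e_j(m),\qquad 1-\lambda/m\le e_j(m)\le1 .
\end{equation}
Also $2je_j(m)=(m+j)e_j(m)-(m+j+1)e_{j+1}(m)$. Summing over $j$, and then using \eqref{eq:eigen} twice, we obtain
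\begin{equation}\label{eq:sums}
\sum_j2je_j(m)=m,\qquad\sum_j2j\lambda e_j(m)=m^2,\qquad\sum_j2j\lambda^2e_j(m)=m^2(2m-1).
\end{equation}

\begin{lemma}\label{lem:round}
Suppose a round starts with $X$ agents, whose pools have size $x\ge2$, and ends with $X'$ agents. Then
\[
Ee_j(X')=e_j(X)\left[\Bigl(1-\frac1x\Bigr)^{\lambda}-\frac{\lambda(X-1)}{2x^2}+O\Bigl(\frac{\lambda(\lambda-1)}{x^2}+\frac{\lambda(X-1)^2}{x^3}\Bigr)\right].
\]
\end{lemma}

\begin{proof}
We may assume $X\ge1$. Let $m_l\ge X-l+1$ be the number of unmatched agents just before the $l$th call of the round. That call lowers this number by one with probability $m_l/x$. Put $\psi(m)=e_j(m)/m$ and $\chi(m)=\psi(m)/(m-1)$. From \eqref{eq:eigen},
\begin{align*}
Ee_j(X')&=e_j(X)-\frac\lambda x\sum_{l=1}^XE\psi(m_l),\\
E[\psi(m_{l+1})\mid m_l]&=\Bigl(1+\frac1x\Bigr)\psi(m_l)-\frac{\lambda-1}{x}\chi(m_l)&&(l\le X-1),\\
E[\chi(m_{l+1})\mid m_l]&=\Bigl(1+\frac{2m_l-\lambda}{x(m_l-2)}\Bigr)\chi(m_l)&&(l\le X-2).
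\end{align*}
If $j=1$, the $\chi$ term in the second line is absent. If $j\ge2$, the factor in the third line is at most $1+2/x$, so $E\chi(m_l)\le e^2\psi(X)/(X-1)$ for $l\le X-1$. In either case the second line gives, for $l\le X$,
\[
E\psi(m_l)=\psi(X)\left[1+\frac{l-1}{x}+O\Bigl(\frac{(X-1)^2}{x^2}+\frac{\lambda-1}{x}\Bigr)\right].
\]
Substitute this in the first line and use $(1-1/x)^\lambda=1-\lambda/x+O(\lambda(\lambda-1)/x^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NB}]
Define $\epsilon_{jr}$ by $Ee_j(X_{r+1})=(s_{r+1}/s_r)^\lambda Ee_j(X_r)-\epsilon_{jr}$, and put $\gamma_r=s_k/s_{r+1}$. Solving this recursion and using \eqref{eq:sums},
\[
EX_k=\sum_j2je_j(m)s_k^\lambda-\sum_{r<k}\sum_j2j\gamma_r^\lambda\epsilon_{jr}.
\]
By \eqref{eq:eigen}, the first sum is $\Theta_1(s_k)+O(\Theta_2(s_k)/m)$.

Suppose $\lfloor k/2\rfloor\le r<k$. Lemma~\ref{lem:round}, \eqref{eq:sums} and Lemma~\ref{lem:NBmom} give
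\[
\sum_j2j|\epsilon_{jr}|\le\frac{C}{x_r^2}E[X_r^2(X_r-1)]\le\frac{Cns_r^2}{(r+1)^3}.
\]
Since $\gamma_r^\lambda\le\gamma_r\le2s_k/s_r$, these rounds contribute $O(s_kn/k^2)$ in total.

Suppose instead $r<\lfloor k/2\rfloor$. Then $x_r\ge n/2$, $\gamma_r\le2s_k$ and $1-\gamma_r\ge k/(2n)$, so $\Theta_p(\gamma_r)\le Cs_k(n/k)^p$. By \eqref{eq:eigen}, $e_j(X)(X-1)=X+O(\lambda)$. Hence Lemmas~\ref{lem:NBmom} and~\ref{lem:round} give
\[
\epsilon_{jr}=\frac{\lambda EX_r}{2x_r^2}+O\Bigl(\frac{\lambda^2}{n^2}+\frac{\lambda}{n(r+1)^2}\Bigr).
\]
The error terms again contribute $O(s_kn/k^2)$ in total. Therefore
\begin{equation}\label{eq:main}
EX_k=\Theta_1(s_k)-\sum_{r<\lfloor k/2\rfloor}\frac{\Theta_2(\gamma_r)EX_r}{2x_r^2}+O\Bigl(\frac{s_kn^2}{k^2m}\Bigr).
\end{equation}
Inserting the bound $EX_r\le Cn/(r+1)$ gives the first-order estimate
\begin{equation}\label{eq:first}
EX_k=\Theta_1(s_k)\left(1+O\Bigl(\frac{\log k+n/m}{k}\Bigr)\right).
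\end{equation}

Now take $m=n$ and feed \eqref{eq:first} back into \eqref{eq:main}. For $r<\lfloor k/2\rfloor$, \eqref{eq:first} and Lemma~\ref{lem:theta} give
\[
EX_r=\frac{n}{r+1}\left(1+O\Bigl(\frac{\log(r+2)}{r+1}+\frac{r+1}{n}\Bigr)\right).
\]
As $s\Theta_2'(s)=\Theta_3(s)$, we also have
\[
0\le\Theta_2(\gamma_r)-\Theta_2(s_k)\le\Theta_3(\gamma_r)\log\frac1{s_{r+1}}\le C\,\frac{r+1}{k}\,\Theta_2(s_k).
\]
Finally $x_r^{-2}=n^{-2}(1+O(r/n))$. So the sum in \eqref{eq:main} equals $\Theta_2(s_k)(\log k+O(1))/(2n)$, and $\Theta_2(s_k)/n=O((n-k)/k^2)$.
\end{proof}

\subsection{Individual agents}

For $\theta\in(0,1]$, the factors $e^{\omega_r}(1-\omega_re^{-z_r(\theta)})$ are positive and equal $1+O(\omega_r^2)$. Their partial products therefore converge:
\[
z'_r(\theta)/\omega_r\to b(\theta)\in(0,\infty).
\]

\begin{theorem}[Rank obtained by an individual agent]\label{thm:NBind}
Fix $\theta\in(0,1]$. Under NB, uniformly for $0\le k<n$,
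\[
P(R_{a_n(\theta)}>k)\sim s_k\,\phi(k/n)\,z'_{k+1}(\theta).
\]
\end{theorem}

\begin{proof}
Write $R=R_{a_n(\theta)}$. Constant $k$ is covered by Theorem~\ref{thm:PW}(ii). For $k\to\infty$ the claim reads $P(R>k)\sim b(\theta)\Theta_1(s_k)/n$. Fix a small $\delta>0$, and suppose first that $k\le(1-\delta)n$.

Fix $h$ with $\omega_{h+1}<\delta/4$. Given the past, $X_{r+1}$ has mean $X_r(1-1/x_r)^{X_r}$. It depends on at most $n$ independent bids, each of which can change it by at most one. By the bounded differences inequality \cite{McD} and induction on the round, $P(|X_h/n-\omega_{h+1}|>\eta)$ is exponentially small in $n$ for each $\eta>0$. We may therefore condition on the first $h$ rounds and assume that $m=X_h$ satisfies $m/n\to\omega_{h+1}$.

Let $a$ be any of the $m$ unmatched agents. Continue the algorithm without him, and let $M_r$ be the number of free items after round $r$. The law of $(M_r)$ does not depend on $a$. As long as $a$ fails he has no effect on the others, and at his call in round $r$ the number $\tilde M_r$ of free items lies between $M_r$ and $M_{r-1}$. Thus, conditionally,
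\[
P(R_a>k,\,X_k=i)=E\Bigl[1_{M_k=i}\prod_{r=h+1}^k\Bigl(1-\frac{\tilde M_r}{n-r+1}\Bigr)\Bigr].
\]
The products obtained from $\tilde M_r=M_r$ and from $\tilde M_r=M_{r-1}$ have ratio at most
\[
\exp\Bigl(\sum_r\frac{M_{r-1}-M_r}{\delta n-m}\Bigr)\le e^{2m/(\delta n)} .
\]
The probabilities sum over $a$ to $iP(X_k=i)$. So, still conditionally,
\begin{equation}\label{eq:equal}
P(R_a>k,\,X_k=i)=\frac im\,P(X_k=i)\,e^{O(\omega_{h+1}/\delta)} .
\end{equation}
By \eqref{eq:first}, applied with $n-h$ and $k-h$ in place of $n$ and $k$, the conditional mean of $X_k$ is asymptotic to $\Theta_1(s_k)$. Also $P(R>h)\to z'_{h+1}(\theta)$. Summing \eqref{eq:equal} over $i$, we see that every limit point of $nP(R>k)/\Theta_1(s_k)$ has the form
\[
\frac{z'_{h+1}(\theta)}{\omega_{h+1}}\,e^{O(\omega_{h+1}/\delta)}.
\]
Letting $h\to\infty$ proves the claim in this range.

It remains to treat $k/n\to1$. Put $k_0=\lfloor(1-\delta)n\rfloor$. Summing \eqref{eq:equal} over $i\ge2$ and using Lemma~\ref{lem:NBmom} with $p=2$ gives $P(R>k_0,X_{k_0}\ge2)=O_\theta(\delta^4/n)$. This is a fraction $O_\theta(\delta^3)$ of $P(R>k_0)$. For $k>k_0$, Lemma~\ref{lem:basic}(ii) and the uniform rank of a lone agent give
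\[
\frac{s_k}{s_{k_0}}P(R>k_0,\,X_{k_0}=1)\le P(R>k)\le\frac{s_k}{s_{k_0}}P(R>k_0).
\]
Since $\phi$ is continuous at $1$, letting $\delta\to0$ completes the proof.
\end{proof}

\section{Adaptive Boston}\label{s:AB}

\subsection{Groups of agents}

Let $K_m$ be the number of empty boxes when $m$ balls are thrown uniformly into $m$ boxes, with $K_0=0$. Let $N_j$ be the number of agents unmatched after $j$ rounds of AB. Bids are independent and uniform on the free items, so $(N_j)$ is a Markov chain that starts at $n$ and moves from $m$ to a copy of $K_m$.

\begin{lemma}\label{lem:occ}
For $m\ge1$, $EH_{K_m}=H_m-1$, and $K_m$ is stochastically smaller than $K_{m+1}$. Also $E(N_j-nq^j)^2\le9nq^j$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Each of the $m$ balls lowers the harmonic number of the count of empty boxes by $1/m$ in expectation. This proves the first claim.

While exactly $i$ boxes are occupied, the number of balls wasted on occupied boxes is geometric with failure probability $i/m$. For $j<m$, we have $K_m\le j$ exactly when stages $i=0,\ldots,m-j-1$ waste at most $j$ balls. With $m+1$ boxes the relevant stages are $0,\ldots,m-j$, and stage $i+1$ has failure probability $(i+1)/(m+1)\ge i/m$. This proves the second claim.

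From $EK_m=m(1-1/m)^m$ and $E(K_m)_2=(m)_2(1-2/m)^m$ we get $qm-q\le EK_m\le qm$ and $\operatorname{Var}K_m\le qm$. Hence $P(N_j\ge1)\le EN_j\le nq^j$, and by induction
\[
E(N_{j+1}-nq^{j+1})^2\le nq^{j+1}+\bigl(3q\sqrt{nq^j}+q\sqrt{nq^j}\bigr)^2\le9nq^{j+1}.\qedhere
\]
\end{proof}

The number of inspections that an agent makes in a round is independent of the item he bids for (compare \cite[Section 4.1]{PW}). Given all the bids, an inspection at pool size $x$ in round $j+1$ ends his turn with probability $N_j/x$. Accordingly, let $I_0=0$, and given $(N_j)$ let $I_{k+1}=I_k+1$ with probability $N_{I_k}/(n-k)$ and $I_{k+1}=I_k$ otherwise. Put $Y_k=N_{I_k}$.

Each of the $N_j$ agents present in round $j+1$ makes his $(k+1)$th inspection in that round with conditional probability $P(I_k=j\mid N_0,N_1,\ldots)$. Summing over $j$,
\[
T_n^{\AB}(k)=EY_k .
\]
The process $Y$ is Markov. At step $k$ it jumps from $m$ to a copy of $K_m$ with probability $m/(n-k)$, and otherwise stays where it is.

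\begin{lemma}\label{lem:ABmom}
For any starting value $Y_0\le n$,
\[
E(Y_k)_2\le C\Bigl(\frac{ns_k}{k+1}\Bigr)^2\quad(k<n),\qquad
0\le\frac{EY_k}{s_k}-\frac{EY_{k+1}}{s_{k+1}}\le\frac{Cn}{(k+1)^2}\quad(k<n-1).
\]
\end{lemma}

\begin{proof}
Put $x=n-k$. From a state $m\ge2$, one step multiplies the mean of $(Y)_2$ by
\[
1-\frac mx\bigl(1-(1-2/m)^m\bigr)\le1-\frac{\max(2,m/2)}{x}.
\]
This is at most $(1+m/(4n))^{-2}$, and at most $(s_{k+1}/s_k)^2$. The first bound now follows as in Lemma~\ref{lem:NBmom}. From a state $m\ge1$, the mean of $Y_{k+1}$ falls short of $ms_{k+1}/s_k$ by $m(m-1-EK_m)/x$, which lies in $[0,(m)_2/x]$. So the second bound follows from the first.
\end{proof}

The limiting version of $I$ is the chain $J$ that starts at $0$ and moves from $j$ to $j+1$ with probability $q^j$. Define
\[
A_k=Eq^{J_k},\qquad\Lambda(u)=\sum_{j\in\mathbb Z}e^{u-j}\exp(-e^{u-j}).
\]

\begin{lemma}\label{lem:osc}
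The function $\Lambda$ is positive, continuous and nonconstant, with period $1$ and mean $1$. Moreover
\begin{equation}\label{eq:Ak}
A_k=\sum_{j\ge0}q^j(1-q^j)^k\prod_{i>j}(1-q^i),
\end{equation}
and $kA_k-\Lambda(\log k)\to0$ as $k\to\infty$. In particular $A_k\asymp1/(k+1)$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $\Lambda$ are $\int_0^1\Lambda(u)e^{2\pi ilu}\,du=\Gamma(1+2\pi il)$. This equals $1$ for $l=0$ and is never zero, which gives the claims about $\Lambda$.

Let $\Pi_i=\prod_{l=1}^i(1-q^l)$ and $a_{k,p}=\Pi_{p-1}Eq^{pJ_k}$. One step of the chain gives $a_{k+1,p}=a_{k,p}-a_{k,p+1}$, so $A_k=\sum_i(-1)^i\binom ki\Pi_i$. Euler's identity $\sum_jz^j/\Pi_j=\prod_{l\ge0}(1-zq^l)^{-1}$, at $z=q^{i+1}$, gives $\Pi_i=\sum_jq^{j(i+1)}\Pi_\infty/\Pi_j$. The binomial theorem now yields \eqref{eq:Ak}.

Put $y_j=kq^j$. The $j$th term of $kA_k$ is at most $y_je^{-y_j}$. It differs from this by $o(1)$, uniformly while $y_j$ stays in a compact subset of $(0,\infty)$. The limit follows by dominated convergence.
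\end{proof}

\begin{theorem}[Number of agents beyond a given rank]\label{thm:AB}
\leavevmode
\begin{enumerate}[(i)]
\item For $1\le k\le n/2$, $T_n^{\AB}(k)=nA_k\bigl(1+O((k/n)^{1/4})\bigr)$.
\item There is a positive continuous function $\Xi(t,u)$ on $[0,1]\times\mathbb R$, with period $1$ in $u$ and $\Xi(0,u)=1$, such that uniformly for $0\le k<n$,
\[
T_n^{\AB}(k)\sim(n-k)\,A_k\,\Xi(k/n,\log n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Drive $I$ and $J$ by the same uniform variables, independent of $(N_j)$. If they agree at step $i<k$, they separate with probability
\[
\Bigl|\frac{N_{J_i}}{n-i}-q^{J_i}\Bigr|\le\frac2n\bigl(|N_{J_i}-nq^{J_i}|+iq^{J_i}\bigr).
\]
Lemma~\ref{lem:occ} gives $E(N_{J_i}-nq^{J_i})^2\le9nA_i$. Hence
\[
P(I_k\ne J_k)\le\frac2n\sum_{i<k}\bigl(3\sqrt{nA_i}+iA_i\bigr)\le C\sqrt{k/n}.
\]
Lemma~\ref{lem:jensen} with $p=2$ and $\epsilon=1/4$ gives $Eq^{2J_k}\le16/(k+1)^2$. With Lemma~\ref{lem:ABmom}, this shows that $Y_k$ and $N_{J_k}$ both have second moment $O(n^2/k^2)$. By the Cauchy--Schwarz inequality,
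\[
|EY_k-nA_k|\le3\sqrt{nA_k}+C(n/k)(k/n)^{1/4},
\]
which proves (i).

(ii) Fix $M$, and let $\nu_n$ be the law of the first value of $(N_j)$ that is at most $M$. We claim that
\begin{equation}\label{eq:nu}
\nu_n-\nu_{n'}\to0\quad\text{if $n,n'\to\infty$ and $\log n-\log n'\to0\pmod1$.}
\end{equation}
Take $n\le n'$. By Lemma~\ref{lem:occ}, the chains from $n$ and $n'$ can be coupled so that $N_j\le N'_j$, and then $H_{N'_j}-H_{N_j}$ is a nonnegative supermartingale. Stop it when first $N_j\le M$. If the chains differ at that time, its value is at least $1/(M+1)$. So the total variation distance between $\nu_n$ and $\nu_{n'}$ is at most $(M+1)(H_{n'}-H_n)$. Now let $l$ be the integer nearest to $\log(n'/n)$. Lemma~\ref{lem:occ} gives $N'_l/n\to1$ in probability, and applying the last bound to $n$ and $N'_l$ proves \eqref{eq:nu}.

On $\{0,\ldots,M\}$, the transition matrix of $Y$ at pool size $x$ is $\mathrm{Id}+G/x$, where $Gf(m)=m(Ef(K_m)-f(m))$. Thus if $Y_0=m$ is fixed and $k/n\to t\in(0,1)$, then $EY_k$ tends to
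\[
f_m(t)=\bigl(e^{-G\log(1-t)}\iota\bigr)(m),\qquad\iota(m)=m,
\]
locally uniformly in $t$. By Lemma~\ref{lem:ABmom}, the functions $f_m$ are bounded and Lipschitz on each interval $[\delta,1)$, uniformly in $m$.

Return to $Y_0=n$, with $k/n\to t\in(0,1)$. Let $\zeta$ be the first time that $Y\le M$, so that $Y_\zeta$ has law $\nu_n$. Lemma~\ref{lem:ABmom} and Markov's inequality give $P(\zeta>n/\sqrt M)\le C/M$. Use the Cauchy--Schwarz inequality on this event, and the Markov property at $\zeta$ on its complement. For $M$ large in terms of $t$, we obtain
\[
\limsup_n\Bigl|T(k)-\sum_{m\le M}\nu_n(m)f_m(t)\Bigr|\le C_tM^{-1/2}.
\]
Since $M$ is arbitrary, \eqref{eq:nu} shows that $T(k)$ converges whenever $k/n\to t$ and $\log n\to u\pmod1$, to a limit depending only on $(t,u)$. By Lemma~\ref{lem:osc} the same is true of $T(k)/((n-k)A_k)$; call its limit $\Xi(t,u)$.

This convergence extends to $t=1$ by the second bound of Lemma~\ref{lem:ABmom}, and to $t=0$, with limit $1$, by part (i). It thus holds along every sequence approaching any point of the compact set $[0,1]\times\mathbb R/\mathbb Z$. Hence $\Xi$ is continuous and the convergence is uniform. Positivity follows from Lemma~\ref{lem:basic}(iii).
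\end{proof}

\subsection{Individual agents}

Order bias depends on the last agent, whose rank has a much heavier tail under AB than under NB. Put $\alpha=-\log(1-q)=0.4586\ldots$.

\begin{theorem}[Rank obtained by the last agent]\label{thm:ABind}
Under AB, the rank $R$ of the last agent satisfies $P(R>k)\asymp s_kk^{-\alpha}$ for $1\le k<n$.
\end{theorem}

\begin{proof}
In a round with $m$ agents, let $M$ be the number of free items that receive no bid from the first $m-1$. The last agent fails with probability $1-M/m$, and in that case $M$ agents remain. We have $EM=m\pi$, where $\pi=(1-1/m)^{m-1}$ satisfies $q\le\pi\le q+C/(m+1)$. Each of the $m-1$ bids multiplies the mean of $1/(1+\text{number of items without a bid})$ by $1+1/m$. This, and concavity for the second line, give
\begin{gather*}
E\,\frac{1-M/m}{M+1}=\frac{(1+1/m)^{m-1}-1}{m}\le\frac{e-1}{m+1},\\
E[M(1-M/m)]\le m\pi(1-\pi)\le q(1-q)m+C .
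\end{gather*}
Let $B_j$ be the event that the last agent is unmatched after $j$ rounds. Induction on $j$, with $e-1=e(1-q)$, gives successively
\begin{gather*}
E\,\frac{1_{B_j}}{N_j+1}\le\frac{(e-1)^j}{n+1},\qquad 1-\frac{Ce^j}{n}\le\frac{P(B_j)}{(1-q)^j}\le1,\\
E[N_j1_{B_j}]\le(1-q)^j(nq^j+C).
\end{gather*}

On $B_j$, the conditional mean number of his inspections in round $j+1$ is at most $(n+1)/(N_j+1)$. So he makes on average at most $C(e-1)^j$ inspections in the first $j$ rounds, and
\[
P(R>k)\le(1-q)^j+C(e-1)^j/k .
\]
Taking $j=\lfloor\log k\rfloor$ gives the bound $Ck^{-\alpha}$. Lemma~\ref{lem:basic}(ii) supplies the factor $s_k$ when $k>n/2$.

For the lower bound, fix $\epsilon\in(0,1)$ so small that $e^j\le\epsilon n$ implies $P(B_j)\ge\frac12(1-q)^j$ and $E[N_j1_{B_j}]\le2nq^j(1-q)^j$. Suppose $16ek\le\epsilon n$, and take $j=\lceil\log16k\rceil$. On $B_j$, each later call among his first $k$ succeeds with probability at most $2N_j/n$. Hence
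\[
P(R>k)\ge(1-q)^j\bigl(\tfrac12-4kq^j\bigr)\ge ck^{-\alpha}.
\]
For larger $k$, take $j=\max(0,\lfloor\log\epsilon n\rfloor)$. Markov's inequality gives $P(B_j,\,N_j\le8e/\epsilon)\ge cn^{-\alpha}$. From such a state he becomes the only unmatched agent with probability at least $c$. Lemma~\ref{lem:basic}(iii) then gives $P(R>k)\ge cs_kn^{-\alpha}$, as required.
\end{proof}

\section{Serial Dictatorship}\label{s:SD}

Here exact formulae are well known \cite{Kn,PW}. An agent who finds $i$ items taken has rank above $k$ with probability $\binom ik/\binom nk$. For the last agent this equals $s_k$, and summing over $i<n$ gives
\begin{equation}\label{eq:SD}
T_n^{\SD}(k)=\frac{n-k}{k+1}.
\end{equation}

\section{Welfare}\label{s:welfare}

A \emph{scoring rule} is a nonconstant sequence $\sigma(1)\ge\cdots\ge\sigma(n)$ of utilities for the ranks. Put $d_k=\sigma(k)-\sigma(k+1)$. The expected utilitarian welfare falls short of $n\sigma(1)$ by the \emph{loss}
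\[
L^{\algo}=\sum_{k=1}^{n-1}d_k\,T_n^{\algo}(k).
\]
For Borda, $d_k$ is constant. For $k$-approval, $d_k=1$ and the other differences vanish. A rule is \emph{convex} if $d_k$ is nonincreasing; Borda and plurality are examples.

\subsection{Every market size}

\begin{theorem}[Extremal algorithms]\label{thm:exact}
Let $n\ge2$, and suppose that $(n-k)d_k$ is nonincreasing in $k$, as it is for every convex rule. Then every sequential algorithm $\algo$ satisfies
\[
L^{\NB}\le L^{\algo}\le L^{\SD}.
\]
If $(n-k)d_k$ is strictly decreasing and $n\ge4$, both inequalities are strict for $\algo=\AB$. If $(n-k)d_k$ is nondecreasing, both inequalities are reversed.
\end{theorem}

\begin{remark}
No such ranking can hold for all scoring rules. By Lemma~\ref{lem:basic}(i), if one sequential algorithm has smaller $T(k)$ than another for some $k$, then it has larger $T(k)$ for some other $k$.
\end{remark}

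\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $w(x)=xd_{n-x}$ for $1\le x<n$, and choose any $w(n)>w(n-1)$. Then $w$ is nondecreasing. Charge $w(x)/x$ for each call at pool size $x$. The expected total charge is $L^{\algo}+w(n)$.

Describe a state by the pool sizes $\bx=(x_1,\ldots,x_m)$ of the unmatched agents, where $m\le x_i\le n$. Let $D_i\bx$ be the state with agent $i$ deleted, and $F_i\bx$ the state with $x_i$ lowered by one. Let $V(\bx)$ be either the least or the greatest expected future charge over all ways of calling. We treat the two problems together. By backward induction, $V=\min_iQ_i$ or $V=\max_iQ_i$ respectively, where
\[
x_iQ_i(\bx)=w(x_i)+mV(D_i\bx)+(x_i-m)V(F_i\bx).
\]
Terms with coefficient zero are omitted. The inductions below are on $\sum_ix_i$.

\emph{Step 1: $V(F_i\bx)\le V(\bx)$ whenever $x_i>m$.} Put $\by=F_i\bx$. Let $l$ be an optimal call at $\bx$ in the minimum problem, or at $\by$ in the maximum problem. In both cases $V(\by)\le Q_l(\by)$ and $Q_l(\bx)\le V(\bx)$. If $l\ne i$, then $Q_l(\by)\le Q_l(\bx)$ term by term, by induction. If $l=i$, write $x=x_i$ and $U=V(D_i\bx)$. By induction,
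\[
(x-1)V(\by)\le w(x-1)+mU+(x-1-m)V(\by),
\]
so $mV(\by)\le w(x-1)+mU$. Therefore
\[
x\bigl(V(\bx)-V(\by)\bigr)\ge w(x)+mU-mV(\by)\ge w(x)-w(x-1)\ge0 .
\]

\emph{Step 2: interchanging two calls.} For $i\ne l$, let $Q_{il}$ be the expected charge for calling $i$, then $l$, and then continuing optimally. The two orders incur the same charges for these two calls. They also give the same probability of two successes, and of two failures. The probability that only $i$ succeeds is larger when $i$ goes first, by
\[
\frac m{x_i}\Bigl(1-\frac{m-1}{x_l}\Bigr)-\Bigl(1-\frac m{x_l}\Bigr)\frac m{x_i}=\frac m{x_ix_l}.
\]
Hence
\[
Q_{il}-Q_{li}=\frac m{x_ix_l}\bigl(V(F_lD_i\bx)-V(F_iD_l\bx)\bigr).
\]
These two states differ only in that one has a pool of size $x_l-1$ where the other has one of size $x_i-1$. By Step 1, $Q_{il}\le Q_{li}$ whenever $x_i\ge x_l$.

\emph{Step 3: the optimal calls.} In the minimum problem, let $x_i$ be largest and $l\ne i$. After a call on $l$, agent $i$ still has a largest pool, so by induction $Q_l=Q_{li}\ge Q_{il}\ge Q_i$. Thus it is optimal always to call an agent with a largest pool, which is what NB does.

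In the maximum problem, let $x_i$ be smallest. If $x_l=x_i$ then $Q_l=Q_i$ by symmetry. If $x_l>x_i$, then $i$ still has a smallest pool after a call on $l$, so $Q_l=Q_{li}\le Q_{il}\le Q_i$. Thus it is optimal always to call an agent with a smallest pool, which is what SD does.

If $w$ is strictly increasing, then Step 1 is strict, and so is Step 2 when $x_i>x_l$. Any call that departs from the relevant rule is then strictly suboptimal. For $n\ge4$, AB departs from both rules with positive probability. In round 1 it may call the third agent after the second has failed. In round 2, with two agents left, it may call the first of them twice before calling the other.

The sign of $d_k$ was never used, so the last assertion follows on replacing $d_k$ by $-d_k$.
\end{proof}

\subsection{Large markets}

\begin{theorem}[Asymptotic loss for every scoring rule]\label{thm:welfare}
As $n\to\infty$, uniformly over all scoring rules,
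\begin{gather*}
L^{\NB}\sim\sum_{k=1}^{n-1}d_k(n-k)\,\omega_{k+1}\,\phi(k/n),\qquad
L^{\AB}\sim\sum_{k=1}^{n-1}d_k(n-k)\,A_k\,\Xi(k/n,\log n),\\
L^{\SD}=\sum_{k=1}^{n-1}d_k\,\frac{n-k}{k+1}.
\end{gather*}
\end{theorem}

\begin{proof}
Since $d_k\ge0$, it suffices to have the corresponding statements about $T(k)$, uniformly in $k$. For AB and SD these are Theorem~\ref{thm:AB} and \eqref{eq:SD}. For NB, use Theorem~\ref{thm:PW}(ii) when $k$ is constant. When $k\to\infty$, use \eqref{eq:first} with $\Theta_1(s_k)=(n-k)\phi(k/n)/k$ and $k\omega_{k+1}\to1$.
\end{proof}

\begin{theorem}[$k$-approval]\label{thm:approval}
\leavevmode
\begin{enumerate}[(i)]
\item The limiting $k$-approval welfare per agent of AB is strictly below that of both SD and NB for infinitely many $k$. It is strictly above that of both for infinitely many $k$.
\item Fix $\epsilon>0$ and put $k^*=\sqrt{(3/4)n\log n}$. For large $n$, NB has strictly higher expected $k$-approval welfare than SD for all $k\le(1-\epsilon)k^*$, and strictly lower for all $k$ with $(1+\epsilon)k^*\le k<n$.
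\end{enumerate}
\end{theorem}

\begin{proof}
(i) The limiting losses per agent of NB, SD and AB are $\omega_{k+1}$, $1/(k+1)$ and $A_k$. After multiplication by $k$, the first two tend to $1$ and the third is $\Lambda(\log k)+o(1)$. By Lemma~\ref{lem:osc}, $\Lambda$ takes values on both sides of $1$, and every residue modulo $1$ is a limit point of $\log k$.

(ii) Put $t=k/n$. Theorem~\ref{thm:NB} and \eqref{eq:SD} give
\[
\frac{T^{\NB}_n(k)-T^{\SD}_n(k)}{s_k}=\frac{\phi(t)-1}{t}-\frac{n\log k}{2k^2}\cdot\frac{t^2\Theta_2(s_k)}{s_k}+O\Bigl(\frac n{k^2}\Bigr).
\]
If $t$ has a positive limit, so does the right side, by Lemma~\ref{lem:theta}. If $k\to\infty$ and $t\to0$, the right side is
\[
\frac13+o(1)-(1+o(1))\frac{n\log k}{2k^2}.
\]
The last fraction decreases in $k$, and tends to $\frac13(1\pm\epsilon)^{-2}$ at $k=(1\pm\epsilon)k^*$. For constant $k$, use $\omega_{k+1}<1/(k+1)$.
\end{proof}

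\begin{remark}
The oscillation of $\Lambda$ has amplitude about $2|\Gamma(1+2\pi i)|\approx6.5\times10^{-4}$, which explains why it is invisible for small $k$. Numerical evaluation of \eqref{eq:Ak} gives $1001A_{1000}\approx1.00005$, so that SD is ahead of AB at $k=1000$. The theorem does not rely on this figure.
\end{remark}

Let $\bar R^{\algo}_n$ be the expected average rank. The normalized Borda welfare per agent is $1-(\bar R_n^{\algo}-1)/(n-1)$.

\begin{theorem}[Borda welfare]\label{thm:borda}
Let $\kappa=\sum_{j\ge1}2/(j^3+j)=1.3437\ldots$. There is a continuous function $\Psi$ of period $1$, with $1<\Psi<\kappa$ everywhere, such that
\begin{gather*}
\bar R_n^{\NB}=H_n-\kappa+O\Bigl(\frac{\log^2n}{n}\Bigr),\qquad
\bar R_n^{\AB}=H_n-\Psi(\log n)+o(1),\\
\bar R_n^{\SD}=H_n-1+\frac{H_n}{n}.
\end{gather*}
\end{theorem}

\begin{proof}
Since $\bar R_n=\frac1n\sum_{k<n}T(k)$, Lemma~\ref{lem:basic}(i) gives
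\[
H_n-\bar R_n=\frac1n\sum_{k=1}^{n-1}\frac{k\,T(k)}{n-k}.
\]
The formula for SD follows from \eqref{eq:SD}. For NB the summand is $\phi(k/n)+O(\log(k+1)/k)$, by \eqref{eq:first}. The function $\phi$ is Lipschitz, and
\[
\int_0^1\phi(t)\,dt=\sum_j2j\int_0^1(1-s)s^{j^2-1}\,ds=\kappa .
\]
For AB the summand is bounded, and as $k\to\infty$ it equals $\Phi(k/n,\log n)+o(1)$, where $\Phi(t,u)=\Lambda(u+\log t)\,\Xi(t,u)$. This gives the formula with $\Psi(u)=\int_0^1\Phi(t,u)\,dt$.

To bound $\Psi$, fix $v\in(0,1)$ and apply the reversed case of Theorem~\ref{thm:exact} to $d_k=1_{k\ge vn}/(n-k)$. Letting $n\to\infty$ with $\log n\to u\pmod1$ gives
\[
\int_v^1\frac{dt}{t}\le\int_v^1\Phi(t,u)\frac{dt}{t}\le\int_v^1\phi(t)\frac{dt}{t}.
\]
Integration over $v$ yields $1\le\Psi(u)\le\kappa$. Equality on either side would force $\Phi(\cdot,u)$ to be identically $1$ or identically $\phi$. Both are impossible, because $\Phi(t,u)$ has no limit as $t\to0$.
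\end{proof}

\begin{remark}
For $n=10{,}000$ we have $H_n-\kappa\approx8.444$, and Ortega's simulations \cite{Or} gave $8.44$. He allows arbitrary fixed item-specific priorities. The laws of the chains $X$ and $Y$, and the identities $T(k)=EX_k$ and $T(k)=EY_k$, do not depend on which bidder wins an item. So the results of this section hold for the Boston algorithms in his setting too.
\end{remark}

\section{Order bias}\label{s:bias}

The \emph{order bias} $\beta^{\algo}$ \cite{FPW} is the largest difference between the expected utilities of two agents, divided by $\sigma(1)-\sigma(n)$. The first agent always obtains his first choice, and the last is worst off by Theorem~\ref{thm:PW}(iv). Writing $R$ for the rank of the last agent, we therefore have
\[
\beta^{\algo}=\sum_{k=1}^{n-1}d_kP(R>k)\Big/\sum_{k=1}^{n-1}d_k .
\]

\begin{theorem}[Ranking by order bias]\label{thm:bias}
For every $n$ and every scoring rule, $\beta^{\NB}\le\beta^{\SD}$ and $\beta^{\AB}\le\beta^{\SD}$. There is an absolute constant $n_0$ such that $\beta^{\NB}\le\beta^{\AB}$ for all $n\ge n_0$ and all scoring rules.
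\end{theorem}

\begin{proof}
It suffices to compare $P(R>k)$ for each $k$. By Lemma~\ref{lem:basic}(ii) this probability is at most $s_k$, which is its value under SD.

For $k=1$ the two Boston algorithms agree. For large $n$, Theorems~\ref{thm:NBind} and~\ref{thm:ABind} bound the probability above by $Cs_k/k$ under NB, and below by $cs_kk^{-\alpha}$ under AB. This settles all $k$ beyond an absolute constant. It remains to prove strict inequality between the limits for each fixed $k\ge2$.

Under NB the limit is
\[
z'_{k+1}(1)=\prod_{r=2}^{k+1}(1-\omega_r)\le(1-q)\exp\Bigl(-\sum_{i=1}^{k-1}\omega_{i+2}\Bigr).
\]
Under AB, Theorem~\ref{thm:PW}(iii) and $\sum_{i\le k}u_{ri}=P(J_k\ge r)$ show that the limit is $E(1-q)^{J_k}$. Since $EJ_k=\sum_{i<k}A_i$, Jensen's inequality gives
\[
E(1-q)^{J_k}\ge(1-q)\exp\Bigl(-\alpha\sum_{i=1}^{k-1}A_i\Bigr).
\]
Now $A_1=q$ and $A_{i+1}=A_i-(1-q)Eq^{2J_i}\le A_i-(1-q)A_i^2$. Using Theorem~\ref{thm:PW}(i), for $i\ge1$ we obtain
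\[
\frac1{A_i}\ge e+(1-q)(i-1)>0.46\Bigl(4.1+\frac43(i-1)\Bigr)>\frac{\alpha}{\omega_{i+2}} .
\]
Thus $\alpha A_i<\omega_{i+2}$, as required.
\end{proof}

For Borda, it was shown in \cite{PW} that the bias of both Boston algorithms tends to zero. The rates turn out to be very different.

\begin{theorem}[Borda order bias]\label{thm:bordabias}
For the Borda rule,
\[
\beta^{\NB}\sim\frac{\log n}{n}\prod_{r\ge1}(e^{\omega_r}-\omega_r),\qquad\beta^{\AB}\asymp n^{-\alpha}.
\]
\end{theorem}

\begin{proof}
Here $\beta=\frac1{n-1}\sum_{k=1}^{n-1}P(R>k)$. Sum the estimates of Theorems~\ref{thm:NBind} and~\ref{thm:ABind}, noting that $kz'_{k+1}(1)\to b(1)=\prod_r(e^{\omega_r}-\omega_r)$.
\end{proof}

\section{Conclusion}\label{s:end}

All sequential algorithms have the same value of $\sum_kT(k)/(n-k)$, so they can differ only in how they spread disappointment over the ranks. Naive Boston serves as many agents as it can early on, at the price of slightly more agents with very poor ranks. This is the best possible trade for convex utilities, and the worst possible for a planner who only wants to avoid last choices. In average rank, its advantage over Serial Dictatorship tends to $0.3437\ldots$ places.

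Several of our tools have a history. Lemma~\ref{lem:basic}(i) is an exact form of the coupon-collector argument of Wilson \cite{Wi}, which Ortega \cite{Or} adapted to the Boston algorithm, along with a sequential implementation. The average rank of SD is given by Knuth \cite{Kn}. Interchange arguments are standard in stochastic scheduling \cite{Ro}. The $e_j$ are eigenfunctions of the death process with rates $m^2$, a type of process familiar from coalescent theory \cite{Ta}. The chain $J$ is Morris's approximate counter \cite{Mo}; the use of Euler's identity and the appearance of tiny periodic fluctuations go back to its analysis by Flajolet \cite{Fl}.

Some questions remain. We have proved $\beta^{\NB}\le\beta^{\AB}$ only for large $n$, and we conjecture it for all $n$. We have no closed form for $\Xi$ or $\Psi$, and we have not shown that $\Psi$ is nonconstant. Under AB, our estimates for a single agent cover only the last position and are sharp only up to constant factors. It would also be interesting to know whether Theorem~\ref{thm:exact} survives when items have several seats.

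\end{document}
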